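\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Powers in Lucas Sequences via One Linear Form in Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Frey--Mazur conjecture, Silliman and Vogt gave an explicit bound on the primes $p$ for which a Lucas sequence with real roots contains a nontrivial $p$th power. We give a short unconditional proof of their theorem, with a smaller bound. It uses no elliptic curves or modular forms, only one application of the standard lower bound for linear forms in logarithms and the basic arithmetic of quadratic fields.
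\end{abstract}

\maketitle

\section{Introduction}

Only four Fibonacci numbers are perfect powers: $0$, $1$, $8$ and $144$. Bugeaud, Mignotte and Siksek \cite{BMS} proved this by combining Baker's theory of linear forms in logarithms with the modular method. One step in their proof, and a natural first step for any other recurrence, is to bound the exponent.

We consider this step for all Lucas sequences with real roots. Fix nonzero integers $b$ and $c$ with $D=b^2+4c>0$, and define
\[ u_0=0,\qquad u_1=1,\qquad u_n=bu_{n-1}+cu_{n-2}. \]
The equation to be studied is
\begin{equation}\label{eqn}
u_n=y^p,\qquad n>0,\quad y\in\Z,\quad |y|\ge 2,\quad p \text{ prime}.
\end{equation}
The condition $|y|\geq2$ removes the trivial solutions, whose exponent cannot be bounded. Let $\alpha$ be the root of $z^2-bz-c$ of larger absolute value, and put
\[ N=2^8\cdot\rad'(c)\cdot\rad'(D),\qquad \psi(N)=N\prod_{q\mid N}\Bigl(1+\frac1q\Bigr), \]
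where $q$ runs over primes and $\rad'(m)$ is the product of the odd primes dividing $m$. Silliman and Vogt \cite[Theorem 2]{SV} proved the following statement under the Frey--Mazur conjecture.

\begin{ithm}\label{SVthm}
Every solution of \eqref{eqn} satisfies
\[ p\le\max\left\{17,\ \psi(N)^{\psi(N)/12+1},\ 4\log|\alpha|\cdot\max\{30,N+1\}\right\}. \]
\end{ithm}

Their proof attaches one of nine Frey curves to a solution. It passes to a newform using modularity, Mazur's work on isogenies and Ribet's level lowering. Irrational newforms are treated with Sturm's bound. Rational ones are treated with the conjecture and a theorem on smooth terms of Lucas sequences.

Our aim is to prove Theorem \ref{SVthm} with none of these tools and with no conjecture. The argument gives the following stronger result, in which $\omega$ is the number of distinct primes dividing $N$.

\begin{ithm}\label{main}
Every solution of \eqref{eqn} satisfies
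\[ p<\max\left\{N^{27\omega},\ 3N\log|\alpha|\right\}. \]
If $\gcd(b,c)=1$, then $p<N^{27\omega}$.
\end{ithm}

The idea is as follows. Let $\gamma$ be the ratio of the two roots. A solution of \eqref{eqn} makes $1-\gamma^n$ a $p$th power times an $S$-unit, where $S$ consists of the places dividing $N\infty$. Modulo $p$th powers, the $S$-units are generated by elements of height at most $N^2$, however large $b$ and $c$ may be. One linear form in logarithms then bounds $p$ in terms of $N$, as long as some prime factor of $y$ does not divide $c$. This already settles the case $\gcd(b,c)=1$. If every prime factor of $y$ divides $c$, an elementary argument gives $n\le N$.

The techniques are classical. Peth\H{o} \cite{Petho} and Shorey and Stewart \cite{SS} used linear forms in logarithms to bound $p$ effectively in terms of the sequence. Reducing exponents modulo $p$, so that the unknown height cancels from Baker's inequality, is the method of Schinzel and Tijdeman \cite{ScT}. The closest models for Section \ref{case1} are the treatment of sums of two $S$-units by Shorey and Tijdeman \cite[Chapter 9]{ShT} and the explicit Schinzel--Tijdeman theorems of \cite{BEG} and \cite{BBGMOS}. Section \ref{case2} is a crude form of the usual argument for primitive divisors \cite{Car,Sch}, and its last step, from a bound on $n$ to a bound on $p$, is as in \cite{SV}. What is added here is a short arrangement of these ideas that reaches the bound of \cite{SV} for every pair $(b,c)$.

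\begin{rem}
When $y$ has a prime factor not dividing $N$, a bound on $p$ in terms of $N$ can also be extracted from the much more general \cite[Theorem 2.2]{BBGMOS}. With our choice of primes that bound always exceeds $10^{300}$, while $\psi(256)^{\psi(256)/12+1}<10^{86}$. So this route does not give Theorem \ref{SVthm} for all $N$, and we do not use it.
\end{rem}

Section \ref{facts} collects the background. Its only deep result is the general estimate of Matveev and Yu. Section \ref{proofs} proves both theorems, and Section \ref{examples} gives two examples.

\section{Classical Facts and Tools}\label{facts}

Let $\beta$ be the second root of $z^2-bz-c$ and put $\gamma=\beta/\alpha$. Since $b,c\ne0$ and $D>0$, we have $0<|\gamma|<1$. Binet's formula $u_n=(\alpha^n-\beta^n)/(\alpha-\beta)$ can be written as
\begin{equation}\label{binet}
1-\gamma^n=(\alpha-\beta)\,\alpha^{-n}u_n=(1-\gamma)\,\alpha^{1-n}u_n,
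\end{equation}
and the recurrence shows that
\begin{equation}\label{cong}
u_n\equiv b^{n-1}\pmod c\qquad(n\ge1).
\end{equation}

We work in the real field $K=\Q(\sqrt D)$, of degree $d\le2$. At a real place $v$, let $|\cdot|_v$ be the usual absolute value and put $\Nm v=2$. At a prime ideal $v$, let $\Nm v$ be its norm and put $|x|_v=(\Nm v)^{-\ord_v x}$. For $x\in K^\times$ define
\[ \lambda_v(x)=\frac1d\max\{0,-\log|x|_v\},\qquad h(x)=\sum_v\lambda_v(x). \]
By the product formula, $h$ is the absolute logarithmic Weil height. We use its standard properties
\[ h(x^m)=|m|\,h(x),\qquad h(x_1x_2)\le h(x_1)+h(x_2),\qquad |h(1-x)-h(x)|\le\log2. \]

The next theorem is due to Matveev \cite{Mat} at the infinite places and to Yu \cite{Yu} at the finite places. We quote the combined form in \cite[Proposition 3.10]{BEG}, specialized to $d\le 2$.

\begin{thm}[Matveev, Yu]\label{baker}
Let $m\ge2$, let $\xi_1,\dots,\xi_m\in K^\times$ and $a_1,\dots,a_m\in\Z$, and suppose that $\Lambda=\xi_1^{a_1}\cdots\xi_m^{a_m}-1$ is nonzero. Let $A_i\ge\max\{1,h(\xi_i)\}$ and $B\ge\max\{3,|a_1|,\dots,|a_m|\}$. Then at every place $v$ of $K$,
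\[ \log|\Lambda|_v>-12\,(16ed)^{3m+2}\,\frac{\Nm v}{\log\Nm v}\,A_1\cdots A_m\log B. \]
\end{thm}

\noindent
Since $16ed<87$ and $12/\log2<18$, this implies
\begin{equation}\label{bakersimple}
\lambda_v(\Lambda)\le256^{3m+2}\,(\Nm v)\,A_1\cdots A_m\log B.
\end{equation}

Let $S$ consist of the real places of $K$ and the prime ideals dividing $N$, and put $s=\#S$. The algebraic integers $\alpha$, $\beta$ and $\alpha-\beta$ are $S$-units, because $\alpha\beta=-c$ and $(\alpha-\beta)^2=D$. We also have
\begin{equation}\label{sizes}
N\ge2^{\omega+7}\ge256\,\omega,\qquad 2\le s\le2\omega+2\le N/64,\qquad \Nm v\le N^2\quad(v\in S).
\end{equation}

\begin{lem}\label{gens}
There are $\pi_1,\dots,\pi_{s-1}\in K^\times$ of height at most $N^2$ such that, for every prime $p>N$, every $S$-unit has the form $\pi_1^{a_1}\cdots\pi_{s-1}^{a_{s-1}}w^p$ with $0\le a_i<p$ and $w\in K^\times$.
\end{lem}

\begin{proof}
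Note that $-1$ is a $p$th power. So if $K=\Q$ we may take the primes dividing $N$.

Otherwise let $\Delta$, $k$ and $\varepsilon\ge(1+\sqrt5)/2$ be the discriminant, class number and fundamental unit of $K$. The standard bound $k\log\varepsilon\le\sqrt\Delta\log\Delta$ (see \cite[Lemma 3.5]{BEG}) gives
\[ k\log\varepsilon\le\Delta\le8\rad'(D)\le N/32. \]
As $\log\varepsilon>2/5$, both $k$ and $\log\varepsilon$ are less than $N$.

For each of the $s-2$ prime ideals $\mathfrak q\in S$, choose a generator $\pi$ of $\mathfrak q^k$ with $1\le\pi<\varepsilon$. Its conjugate has absolute value at most $(\Nm\mathfrak q)^k\le N^{2k}$, so
\[ h(\pi)\le\tfrac12\log\varepsilon+k\log N\le N^2. \]
Let the $\pi_i$ be these generators together with $\varepsilon$. The $k$th power of any $S$-unit lies, up to sign, in the group they generate. Since $k$ is invertible modulo $p$, the lemma follows.
\end{proof}

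\section{Proof of Theorems \ref{SVthm} and \ref{main}}\label{proofs}

We divide the solutions of \eqref{eqn} into two kinds and prove one bound for each.

\begin{thm}\label{thmA}
If some prime factor of $y$ does not divide $c$, then $p<N^{27\omega}$.
\end{thm}

\begin{thm}\label{thmB}
If every prime factor of $y$ divides $c$, then $n\le N$ and $p<3N\log|\alpha|$.
\end{thm}

\subsection{The Case of a Prime Factor Not Dividing $c$}\label{case1}

\begin{proof}[Proof of Theorem \ref{thmA}]
We may assume that $p>N$. Put $T=h(\gamma^n)$, and let $\ell$ be a prime dividing $y$ but not $c$. At each place $v\mid\ell$ we have $|\alpha|_v=1$, so \eqref{binet} gives $|1-\gamma^n|_v\le|\ell^p|_v$. Hence $h(1-\gamma^n)\ge p\log\ell$, and
\begin{equation}\label{Tlarge}
T\ge(p-1)\log2\ge p/2.
\end{equation}

By \eqref{binet}, the number $1-\gamma^n$ is an $S$-unit times $y^p$. By Lemma \ref{gens} we can therefore write
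\[ 1-\gamma^n=\pi_1^{a_1}\cdots\pi_{s-1}^{a_{s-1}}z^p,\qquad 0\le a_i<p,\quad z\in K^\times. \]
Taking heights and using \eqref{Tlarge}, we find
\[ \max\{1,h(z)\}\le\frac{T+\log2}{p}+(s-1)N^2\le 2sN^2\,\frac Tp. \]

Since $\gamma^n$ is an $S$-unit, $T=\sum_{v\in S}\lambda_v(\gamma^n)$. Choose $v\in S$ with $\lambda_v(\gamma^n)\ge T/s$. At this place we apply \eqref{bakersimple}, with $m=s$ and $B=p$, to
\[ \Lambda=\pi_1^{a_1}\cdots\pi_{s-1}^{a_{s-1}}z^p-1=-\gamma^n\neq0. \]
As $256\le N$ and $\Nm v\le N^2$, the result is
\[ \frac Ts\le N^{3s+2}\cdot N^2\cdot N^{2(s-1)}\cdot2sN^2\,\frac Tp\cdot\log p. \]
The unknown $T$ cancels, and \eqref{sizes} gives
\[ \frac p{\log p}\le2s^2N^{5s+4}\le N^{10\omega+16}\le X^{26},\qquad\text{where } X=N^\omega. \]
Since $X\ge256$, we have $X>27\log X$. So $p\ge X^{27}$ would imply $p/\log p\ge X^{27}/(27\log X)>X^{26}$. Therefore $p<X^{27}$.
\end{proof}

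\subsection{The Case Where All Prime Factors Divide $c$}\label{case2}

Here we compare $1-\gamma^n$, place by place, with $1-\gamma^M$ for one small exponent $M$.

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that $n>N$. Let $G\ge2$ be the product of the primes dividing $u_n$. Then $G$ divides $c$, so it divides $b$ by \eqref{cong}, and so it divides $D$. By the definition of $N$, it follows that $64G^2\mid N$. Put
\[ M=\#(\cO_K/2G\cO_K)^\times\le4G^2\le N/16. \]
This number is even, because $-1$ has order $2$ modulo $2G$. We claim that at every place $v$,
\begin{equation}\label{local}
\lambda_v(1-\gamma^n)\le\lambda_v(1-\gamma^M)+\lambda_v(n).
\end{equation}

If $v$ is real, put $t=|\gamma|_v$. Since $n>M$ and $M$ is even,
\[ |1-\gamma^n|_v\ge|1-t^n|\ge|1-t^M|=|1-\gamma^M|_v. \]

If $v$ is finite, we may assume that $|\gamma|_v=1$, for otherwise the left side of \eqref{local} is zero. Then $|1-\gamma^i|_v\ge|1-\gamma^j|_v$ whenever $i\mid j$. When $v\nmid G$ we have $|u_n|_v=1$ and $|\alpha|_v\le1$, so \eqref{binet} gives
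\[ |1-\gamma^n|_v\ge|1-\gamma|_v\ge|1-\gamma^M|_v. \]
When $v$ lies over a prime $q\mid G$, let $\cO_v$ be the ring of integers of the completion. The group $(\cO_v/2G\cO_v)^\times$ is a direct factor of $(\cO_K/2G\cO_K)^\times$, so $\gamma^M\in1+2q\cO_v$. On $1+2q\cO_v$ the $q$-adic logarithm satisfies $|\log\xi|_v=|1-\xi|_v$, because $\ord_q(2q)>1/(q-1)$. Hence
\[ |1-\gamma^n|_v\ge|1-\gamma^{Mn}|_v=|n|_v\,|1-\gamma^M|_v. \]
This proves \eqref{local}.

Summing \eqref{local} over all $v$ gives $h(1-\gamma^n)\le h(1-\gamma^M)+\log n$, and so
\[ (n-M)\,h(\gamma)\le\log(4n). \]
If $\gamma$ is not a unit of $\cO_K$, then some finite place contributes at least $\frac12\log2$ to $h(\gamma)$ or to $h(\gamma^{-1})=h(\gamma)$. If $\gamma$ is a unit, then $h(\gamma)\ge\frac12\log\frac{1+\sqrt5}2$, since $\gamma\ne\pm1$. In both cases $h(\gamma)>1/5$. As $n-M>n/2$, we obtain $n/10<\log(4n)$, which is false for $n>256$. Therefore $n\le N$.

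Finally, $b^2$ and $D$ are positive integers differing by at least $4$, so $|\alpha|=(|b|+\sqrt D)/2\ge(1+\sqrt5)/2$. Binet's formula and $|\alpha-\beta|\ge1$ now give
\[ 2^p\le|u_n|\le2|\alpha|^N\le|\alpha|^{2N}. \]
Since $2/\log2<3$, we conclude that $p<3N\log|\alpha|$.
\end{proof}

\subsection{Completion of the Proofs}

The first assertion of Theorem \ref{main} is the combination of Theorems \ref{thmA} and \ref{thmB}. If $\gcd(b,c)=1$, then $u_n$ is prime to $c$ by \eqref{cong}, so Theorem \ref{thmA} applies to every solution. This is the second assertion.

Since $N$ is even, \eqref{sizes} gives $\psi(N)\ge3N/2\ge384\,\omega$. Thus
\[ N^{27\omega}<N^{32\omega}<\psi(N)^{\psi(N)/12+1},\qquad 3N\log|\alpha|<4(N+1)\log|\alpha|, \]
and Theorem \ref{SVthm} follows from Theorem \ref{main}. \qed

\section{Examples}\label{examples}

For the Fibonacci sequence, $N=1280$ and $\omega=2$. The bound of Theorem \ref{SVthm} is $2304^{193}>10^{648}$, and that of Theorem \ref{main} is $1280^{54}<10^{168}$. We have made no effort to optimize the constants. Methods adapted to an individual sequence do far better, as in \cite{BMS} and in the conditional computations of \cite[Section 5]{SV}. Our argument does not replace those computations.

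The term involving $\log|\alpha|$ cannot be removed when $b$ and $c$ have a common factor. For any prime $p$, take $(b,c)=(2^p,4^p)$. Then $u_2=2^p$, while $D=5\cdot4^p$ and so $N=1280$ for every $p$. Here $\alpha=2^{p-1}(1+\sqrt5)$ and $p>\log\alpha$. So the linear dependence on $\log|\alpha|$ in Theorem \ref{main} is of the right order.

\end{document}
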